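# Short proofs of Stucky's theorems on q-Schröder polynomials and necklaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stucky proved that the rational $q$-Schröder polynomials are parity-unimodal, using the representation theory of rational Cherednik algebras. We give a direct proof. The required $\mathfrak{sl}_2$-module is the cokernel of a divergence, and $\mathfrak{sl}_2$ acts through the ordinary Laplacian on traceless matrices. We also give a short proof of Stucky's other main result, a cyclic sieving theorem for double cosets, under his original hypotheses.

## 1. Statements and previous work

Write $[n]=1+q+\dots+q^{n-1}$ and $[n]!=[1][2]\cdots[n]$. For nonnegative integers $\alpha=(\alpha_1,\dots,\alpha_r)$ with sum $n\ge1$, put
$$C(\alpha;q)=\frac{[n-1]!}{[\alpha_1]!\cdots[\alpha_r]!}.$$
A polynomial $\sum p_iq^i$ with nonnegative coefficients is *parity-unimodal* if both $(p_0,p_2,\dots)$ and $(p_1,p_3,\dots)$ are unimodal. We write $\operatorname{Hilb}$ for Hilbert series.

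**Theorem 1** ([S, Theorem 1.2]). *Let $a,b$ be coprime positive integers and $0\le k\le\min(a,b)$. Then the rational $q$-Schröder polynomial $C(k,a-k,b-k;q)$ is parity-unimodal.*

For the second theorem, let $n\ge3$ and let $\Gamma\le S_n$ be generated by the $n$-cycle $(1\,2\,\cdots\,n)$. In a cycle type, the exponent $*$ denotes the multiplicity that makes the parts sum to $n$. If there is no such multiplicity, the type does not occur.

**Theorem 2** ([S, Theorem 3.2]). *Let $\tau\in S_n$ normalize $\Gamma$ and have cycle type $(m^*,1)$ or $(m^*,1,1)$. Suppose that $H\le S_n$ contains no element of the following types:*

- (i) *$(d^*)$ with $d>1$;*
- (ii) *$(4,2^*)$, if $m$ is even;*
- (iii) *$(\ell^*,2)$ with $1<\ell\mid m$;*
- (iv) *$((2\ell)^*,2)$ with $1<\ell\mid m$, if $m$ is odd.*

*Let $\tau$ act on $Y=\Gamma\backslash S_n/H$ by $\Gamma gH\mapsto\Gamma\tau gH$, and put*
$$Y(q)=\frac1{[n]}\cdot\frac{\operatorname{Hilb}\mathbb C[x_1,\dots,x_n]^H}{\operatorname{Hilb}\mathbb C[x_1,\dots,x_n]^{S_n}}.$$
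*Then $Y(q)\in\mathbb Z[q]$, and $\tau^j$ has exactly $Y(e^{2\pi ij/m})$ fixed points on $Y$, for every integer $j$.*

Stucky's $q=-1$ phenomenon for necklaces is a special case (Corollary 4).

### Known proofs

Stucky's proof of Theorem 1 extends an argument of Haiman [H] for $b=a+1$. It uses:

- the rational Cherednik algebra and its polynomial representation;
- the results of Dunkl and Dunkl–Opdam on singular polynomials, together with the finite-dimensionality of the resulting quotient;
- the $\mathfrak{sl}_2$-triple of Berest, Etingof and Ginzburg;
- an equivariant Koszul resolution;
- the Kirillov–Pak–Molchanov multiplicity formula.

Xin and Zhong [XZ] gave an elementary proof for $k=0$ and $a\le5$. The case $k=0$ also follows from the work of Galashin and Lam [GL] on mixed Hodge structures of positroid varieties.

Stucky's proof of Theorem 2 combines Molien's formula with several pages of congruence calculations for affine maps of $\mathbb Z/n$.

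### What is new

The contribution is the proofs. Our proof of Theorem 1 uses none of the five ingredients listed above. The $\mathfrak{sl}_2$-action exists because derivatives in different variables commute, and the module is identified by one application of the product rule. We use only the following two textbook facts, both of which also underlie Stucky's proof.

**(F1)** In a finite-dimensional $\mathfrak{sl}_2(\mathbb C)$-module, the weight multiplicities satisfy $m_w=m_{-w}$, and $m_{w-2}\le m_w$ for $w\le1$. See [St1, Theorem 15].

**(F2)** Let $M$ be a graded free module of finite rank over a positively graded polynomial ring $R$ in $r$ variables over $\mathbb C$. Let $T_1,\dots,T_r$ be commuting homogeneous $R$-linear endomorphisms of positive degree. If $M/\sum T_jM$ is finite-dimensional, then
$$\operatorname{Hilb}\Big(M\big/\sum T_jM\Big)=\operatorname{Hilb}(M)\prod_j\big(1-q^{\deg T_j}\big).$$
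Indeed, $M$ is a Cohen–Macaulay module over $R[T_1,\dots,T_r]$, and a homogeneous system of parameters on such a module is a regular sequence. See [St2, Chapter I, §5].

The setting is borrowed. Calaque, Enriquez and Etingof [CEE, §9] study the $\mathfrak{sl}_2$-action on multiplicity spaces of equivariant $D$-modules on $\mathfrak{sl}_b$, and they obtain the characters from Cherednik theory. Cyclic pairs and powers of the determinant $\delta$ used below are standard in quantum Hamiltonian reduction [BFG, M]. To my knowledge, the divergence argument, which needs neither theory, is new.

For Theorem 2 we keep Stucky's use of Molien's formula, and replace all the congruence calculations by one observation about conjugacy.

## 2. Proof of Theorem 1

Let $V=\mathbb C^b$ and $G=GL(V)$.

**Proposition 3.** *Let $\rho:G\to GL(E)$ be a finite-dimensional polynomial representation, homogeneous of degree $a$, where $\gcd(a,b)=1$. Put*
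$$\chi(q)=\operatorname{tr}\rho\big(\operatorname{diag}(1,q,\dots,q^{b-1})\big).$$
*Then $\chi(q)/[b]$ is the Hilbert series of a finite-dimensional graded $\mathfrak{sl}_2$-module whose degree $d$ part has weight $d-(a-1)(b-1)/2$.*

This statement is known from Cherednik theory ([BEG]; see [EKLS, §2.1]). We prove it from scratch below.

To deduce Theorem 1, take $E=\Lambda^kV\otimes S^{a-k}V$. By the $q$-binomial theorem,
$$\frac{\chi(q)}{[b]}=\frac{q^{\binom k2}}{[b]}\cdot\frac{[b]!}{[k]!\,[b-k]!}\cdot\frac{[a+b-k-1]!}{[a-k]!\,[b-1]!}=q^{\binom k2}\,C(k,a-k,b-k;q),$$
and (F1) applies.

*Proof of Proposition 3.* The case $b=1$ is trivial, so let $b\ge2$.

**Step 1. Covariants.** For a traceless matrix $X\in\mathfrak{sl}(V)$ and a vector $v\in V$, put
$$K=(v\mid Xv\mid\cdots\mid X^{b-1}v),\qquad\delta=\det K.$$
Let $U=\{(X,v):\delta\ne0\}$. The group $G$ acts on $U$ by $g(X,v)=(gXg^{-1},gv)$, which replaces $K$ by $gK$.

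For a polynomial representation $W$, let $M(W)$ be the space of $G$-equivariant regular maps $U\to W$. Here *regular* means polynomial in $X$, $v$ and $\delta^{-1}$. Grade $M(W)$ by degree in $X$.

Write $\det(z-X)=z^b+c_2z^{b-2}+\dots+c_b$, and let $R=\mathbb C[c_2,\dots,c_b]$, with $\deg c_i=i$. The element $K^{-1}\in G$ carries $(X,v)$ to $(A(c),\mathbf e_1)$, where $A(c)$ is the companion matrix of this polynomial and $\mathbf e_1$ is the first standard basis vector. Hence the elements of $M(E)$ are exactly the maps
$$\Phi(X,v)=\rho(K)\,\varphi(c),\qquad\varphi\in R\otimes E.\tag{1}$$
So $M(E)$ is a free $R$-module. Since $K(qX,v)=K(X,v)\operatorname{diag}(1,q,\dots,q^{b-1})$, we have
$$\operatorname{Hilb}M(E)=\frac{\chi(q)}{(1-q^2)\cdots(1-q^b)}.\tag{2}$$

**Step 2. The $\mathfrak{sl}_2$-module.** Put $s=-1-a/b$. For each linear coordinate $u$ of $X$ or $v$, define
$$\nabla_u=\delta^{-s}\circ\partial_u\circ\delta^{s}=\partial_u+s\,\frac{\partial_u\delta}{\delta}.$$
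These operators preserve regular functions on $U$. They have the same commutation relations with one another, and with the coordinates, as the $\partial_u$. Since $g\in G$ multiplies $\delta$ by the constant $\det g$, conjugation by $\delta^s$ takes $G$-equivariant differential operators to $G$-equivariant ones.

Choose linear coordinates $x_1,\dots,x_N$ on $\mathfrak{sl}(V)$ with $\operatorname{tr}X^2=\sum x_i^2$, where $N=b^2-1$. The operators
$$e=\tfrac12\sum x_i^2,\qquad f=-\tfrac12\sum\nabla_{x_i}^2,\qquad h=\sum x_i\nabla_{x_i}+\tfrac N2$$
satisfy $[e,f]=h$, $[h,e]=2e$ and $[h,f]=-2f$. They are the classical $\mathfrak{sl}_2$-triple of the Laplacian, conjugated by $\delta^s$. As $G$ preserves $\operatorname{tr}X^2$, they act on every $M(W)$. Since $\delta$ has degree $\binom b2$ in $X$, the operator $h$ acts in degree $d$ by
$$d+s\binom b2+\frac{b^2-1}2=d-\frac{(a-1)(b-1)}2.$$

Now take the divergence in the other variable, $v$:
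$$\operatorname{div}:M(E\otimes V)\to M(E),\qquad\sum_i\Psi_i\otimes\mathbf e_i\longmapsto\sum_i\nabla_{v_i}\Psi_i.$$
It preserves degree. It commutes with $e,f,h$, because these involve only the $x_i$ and the $\nabla_{x_i}$. Therefore
$$L=M(E)\big/\operatorname{div}M(E\otimes V)$$
is a graded $\mathfrak{sl}_2$-module with the required weights. It remains to compute its Hilbert series.

**Step 3. The image of the divergence.** The vectors $v,Xv,\dots,X^{b-1}v$ are equivariant and form a basis at each point of $U$. So the elements of $M(E\otimes V)$ are exactly the sums $\sum_{j=0}^{b-1}\Phi_j\otimes X^jv$ with $\Phi_j\in M(E)$.

Let $B=X^j$ and $\Phi\in M(E)$. Since $\exp(tB)$ commutes with $X$, equivariance gives
$$\Phi(X,\exp(tB)v)=\rho(\exp(tB))\,\Phi(X,v),\qquad\delta(X,\exp(tB)v)=\exp(t\operatorname{tr}B)\,\delta(X,v).$$
Thus the derivatives of $\Phi$ and $\delta$ along the vector field $v\mapsto Bv$ are $d\rho(B)\Phi$ and $(\operatorname{tr}B)\delta$. The field itself has ordinary divergence $\operatorname{tr}B$. The product rule gives
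$$\operatorname{div}(\Phi\otimes Bv)=\big(d\rho(B)+(s+1)\operatorname{tr}B\big)\Phi=T(B)\Phi,$$
where, for any matrix $B$, we define
$$T(B)=d\rho(B)-\frac ab\operatorname{tr}B.$$
The map $T$ is linear, and $T(I)=0$ because $E$ has degree $a$. Writing $T_j=T(X^j)$, we obtain
$$L=M(E)\Big/\sum_{j=1}^{b-1}T_jM(E).\tag{3}$$
The operator $T_j$ is $R$-linear of degree $j$. The $T_j$ commute because the powers of $X$ do. Under (1), $T_j$ acts on $\varphi$ as the matrix $T(A(c)^j)$.

**Step 4. Finite-dimensionality.** By (3), $L$ is a finitely generated $R$-module. Its fibre at a point $c\in\mathbb C^{b-1}$ is $E/\sum_jT(A(c)^j)E$.

Let $c\ne0$. Then $A(c)$ is traceless and not nilpotent, so it has at least two distinct eigenvalues. The spectral projection $P$ onto one generalized eigenspace is a polynomial in $A(c)$ of degree less than $b$, and its rank $r$ satisfies $0<r<b$.

Since $\exp(2\pi iP)=I$, the eigenvalues of $d\rho(P)$ are integers. But $ar/b$ is not an integer, as $\gcd(a,b)=1$. Hence
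$$T(P)=d\rho(P)-ar/b$$
is invertible. It is a linear combination of the $T(A(c)^j)$, so the fibre of $L$ at $c$ vanishes. By Nakayama's lemma, $L$ is supported at the origin, and is therefore finite-dimensional.

Now (F2), (2) and (3) give
$$\operatorname{Hilb}L=\chi(q)\,\frac{(1-q)(1-q^2)\cdots(1-q^{b-1})}{(1-q^2)\cdots(1-q^b)}=\frac{\chi(q)}{[b]}.\qquad\blacksquare$$

**Example.** Take $b=2$ and $E=S^3V$, and put $w=Xv$. Then $M(E)$ is free over $\mathbb C[c_2]$ on $v^3,v^2w,vw^2,w^3$. The operator $T_1$ is the derivation $v\mapsto w$, $w\mapsto-c_2v$. Its cokernel has basis $v^3,\ c_2v^3$, in agreement with $C(0,3,2;q)=1+q^2$.

## 3. Proof of Theorem 2

For $w\in S_n$, let $\theta(w)$ be the number of fixed points of $w$ on $S_n/H$. Then
$$\theta(w)=\frac{\#\{g\in S_n:g^{-1}wg\in H\}}{|H|}.\tag{4}$$
In particular, $\Gamma$ acts freely on $S_n/H$, by (i).

Molien's formula states that $\operatorname{Hilb}\mathbb C[x_1,\dots,x_n]^H=|H|^{-1}\sum_{h\in H}\det(1-qh)^{-1}$. It gives
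$$Y(q)=\frac1{|H|}\sum_{h\in H}F_h(q),\qquad F_h(q)=\frac{(1-q)\prod_{i=1}^{n-1}(1-q^i)}{\prod_{\text{cycles }z\text{ of }h}(1-q^{|z|})}.$$
At a primitive $d$th root of unity with $d>1$, the numerator of $F_h$ vanishes to order $\lfloor(n-1)/d\rfloor$. The denominator vanishes to order equal to the number of cycles whose length is divisible by $d$. A pole would force $h$ to have type $(d^*)$, which (i) excludes. At $q=1$, the value of $F_h$ is $(n-1)!$ if $h=1$, and $0$ otherwise.

So the integer power series $Y(q)$ is a polynomial, and $Y(1)=(n-1)!/|H|=|Y|$. This settles the case $\tau^j=1$.

Now suppose that $\sigma=\tau^j$ has order $\ell>1$. Then $\ell\mid m$, and $\zeta=e^{2\pi ij/m}$ is a primitive $\ell$th root of unity. The type of $\sigma$ is $(\ell^k,1^\varepsilon)$, where $\varepsilon\in\{1,2\}$ and $n=k\ell+\varepsilon$. We show that $Y(\zeta)$ and $|\operatorname{Fix}_Y(\sigma)|$ both equal $\theta(\sigma)/\varepsilon$.

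**The value $Y(\zeta)$.** If $F_h(\zeta)\ne0$, then $h$ has $k$ cycles of length divisible by $\ell$. So its type is $(\ell^k,1^\varepsilon)$, or $(\ell^k,2)$, or, when $\ell=2$, possibly $(4,2^{k-1})$. The last two are excluded by (iii) and (ii). For the first,
$$F_h(q)=[k\ell+1]^{\varepsilon-1}\,\frac{\prod_{i=1}^{k\ell}(1-q^i)}{(1-q^\ell)^k}.$$
Since $\prod_{i=1}^{\ell-1}(1-\zeta^i)=\ell$, this gives $F_h(\zeta)=\ell^kk!$. The centralizer of $\sigma$ has order $\varepsilon\,\ell^kk!$, so (4) yields $Y(\zeta)=\theta(\sigma)/\varepsilon$.

**The fixed points.** A point of $S_n/H$ lies in a $\sigma$-stable $\Gamma$-orbit exactly when some element of $\Gamma\sigma$ fixes it. That element is unique, by freeness. Therefore
$$n\,|\operatorname{Fix}_Y(\sigma)|=\sum_{w\in\Gamma\sigma}\theta(w).\tag{5}$$
Call the elements of $\{1,\dots,n\}$ *letters*.

> **Observation.** If $\gamma$ normalizes $\Gamma$, then each letter is fixed by exactly one element of $\Gamma\gamma$, and all these elements are conjugate.

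The first claim holds because $\Gamma$ is simply transitive on letters. For the second, conjugation by $u\in\Gamma$ preserves $\Gamma\gamma$, and takes the element fixing $p$ to the element fixing $u(p)$.

Consequently, exactly $n/\varepsilon$ elements of $\Gamma\sigma$ fix a letter, and they contribute $n\theta(\sigma)/\varepsilon$ to (5). If $\varepsilon=1$, we are done. If $\varepsilon=2$, it remains to show that every $w\in\Gamma\sigma$ fixing no letter has a forbidden type, so that $\theta(w)=0$.

The element $w^\ell$ lies in $\Gamma$. It commutes with $w$ and with $\Gamma$, hence with $\sigma$. So it permutes the two letters fixed by $\sigma$. Its square is then an element of $\Gamma$ fixing a letter, so $w^{2\ell}=1$. Put $d=\ell$ if $w^\ell=1$, and $d=2\ell$ otherwise. In the second case $w^\ell$ fixes no letter. In both cases, all cycle lengths of $w$ divide $d$.

Suppose that $w$ has a cycle of length $t<d$. Then $t<2\ell$, and $t\ne\ell$ by the choice of $d$. So $\ell\nmid t$, and $\sigma^t$ fixes exactly two letters. By the Observation applied to $\Gamma\sigma^t$, so does $w^t$. Hence $t=2$, and there is only one such cycle.

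Thus $w$ has type $(d^*)$ or $(d^*,2)$. The first is forbidden by (i). The second is forbidden by (iii) if $d=\ell$. If $d=2\ell$ and $w$ has a $2$-cycle, then $\ell$ is odd, since $w^\ell$ fixes no letter. The type is then forbidden by (iv) when $m$ is odd, and by (iii) for the divisor $2\ell$ when $m$ is even. $\blacksquare$

**Corollary 4** ([S, Theorem 1.3]). *If $\gcd(\alpha)=1$, there are $C(\alpha;1)$ necklaces with $\alpha_i$ beads of colour $i$, and $C(\alpha;-1)$ of them are fixed by reflection. Hence there are $\frac12\big(C(\alpha;1)+C(\alpha;-1)\big)$ bracelets (reflection orbits), of which $\frac12\big(C(\alpha;1)-C(\alpha;-1)\big)$ are asymmetric.*

*Proof.* The case $n\le2$ is trivial. Otherwise take $H=S_{\alpha_1}\times\dots\times S_{\alpha_r}$ and $\tau(x)=-x\bmod n$. Then $m=2$, the set $Y$ is the set of necklaces, and $Y(q)=C(\alpha;q)$. In each forbidden type, the cycle lengths have a common divisor greater than $1$. If $H$ contained such an element, that divisor would divide every $\alpha_i$. So Theorem 2 applies. $\blacksquare$

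**Remark.** The polynomials in Corollary 4 have nonnegative coefficients [RSW]. For general $H$, cyclic sieving must be read as the evaluation identity of Theorem 2, which is what [S] proves. Indeed, the coefficient of $q$ in $Y(q)$ is $-1$ whenever $H$ is transitive. This happens under the hypotheses, with $m=2$, for $M_{11}$ acting transitively on $12$ letters. That group consists of even permutations and has no fixed-point-free element of prime order [C+].

## 4. Further cases of Stucky's conjecture

Stucky conjectured that $C(\alpha;q)$ is parity-unimodal whenever $\gcd(\alpha)=1$. We do not prove the full conjecture, but Theorem 1 gives more cases than are recorded in [S].

**Corollary 5.** *Suppose that two subsums $a=\sum_{i\in I}\alpha_i$ and $b=\sum_{i\in J}\alpha_i$ are positive and coprime, where $I$ and $J$ may overlap. Then $C(\alpha;q)$ is parity-unimodal. In particular, the conjecture holds when $n$ has at most two distinct prime factors.*

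*Proof.* Put $k=\sum_{i\in I\cap J}\alpha_i$. Then $C(\alpha;q)$ is the product of $C(k,a-k,b-k;q)$, the Gaussian coefficient ${n-1\brack a+b-k-1}$, and four $q$-multinomial coefficients. These belong to the index sets $I\cap J$, $I\setminus J$, $J\setminus I$ and the complement of $I\cup J$.

If $p(q)=\sum p_iq^i$ satisfies $p_i=p_{D-i}$, then $(1+q)p(q)$ is nonnegative and unimodal exactly when $p_{i-2}\le p_i$ for all $i\le D/2+1$. These inequalities imply parity-unimodality. They hold for the first factor by Proposition 3 and (F1). Gaussian coefficients are nonnegative, symmetric and unimodal, and products of such polynomials have the same properties [St1]. So the inequalities hold for $C(\alpha;q)$.

For the last assertion, assume $n>1$ and let $J$ contain all indices, so that $b=n$. If some $\alpha_i$ is coprime to $n$, take $I=\{i\}$. Otherwise $n$ has exactly two prime factors $p,p'$. Choose $i,j$ with $p\nmid\alpha_i$ and $p'\nmid\alpha_j$. Then $p'\mid\alpha_i$ and $p\mid\alpha_j$, so $I=\{i,j\}$ works. $\blacksquare$
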